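# Relaxation faster than nucleation in the Kac $p$-spin glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the equilibrium dynamics of the spherical $p$-spin model with interaction range $\gamma^{-1}$, in dimension $d\ge2$ and above the Kauzmann temperature $T_K$. The instanton theory of this model gives an activation barrier of order $\gamma^{-d}(T-T_K)^{-(d-1)}$. We prove, for even $p$, that when the thermodynamic limit is taken first the logarithm of the relaxation time is at most $C\gamma^{-d}(T-T_K)^{-(d-3/2)}$. The nucleation barrier therefore does not govern relaxation in the infinite system. The faster mechanism is the motion of rare closed shells that separate two independent glassy configurations.

## 1 Introduction

A basic question in the random first order theory of glasses is how a finite-dimensional system escapes from the metastable states of mean-field theory. The usual answer is nucleation, driven by the configurational entropy and opposed by an interface tension [1,2].

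Franz [3] made this picture computable in the Kac spherical $p$-spin model. The critical droplet of his quenched potential has radius of order $(T-T_K)^{-1}$ and free energy
$$\Delta F^*\sim\gamma^{-d}(T-T_K)^{-(d-1)}. \tag{1}$$
An annealed construction gave the exponent $d-2$ instead. He left open whether either barrier determines the relaxation time.

Later work supported (1). A replica symmetry breaking instanton was found in [4], and a metastability argument connecting (1) with the relaxation rate was given in [5]. The mosaic length and the interface energy were computed in [6,7]; see the review [8]. On the rigorous side, Montanari and Semerjian [9] proved $C_1\xi\le\tau\le\exp(C_2\xi^d)$ for finite-range systems with point-to-set length $\xi$. Facilitation has long been expected to modify the nucleation picture, but whether it changes the barrier exponent is regarded as open [10].

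Here we prove that in the infinite system the barrier exponent is at most $d-3/2$. In three dimensions this gives $3/2$ in place of $2$. As far as we know, no exponent below $d-1$ has been established before for this model.

The mechanism is as follows. Take one equilibrium configuration inside a ball of radius $R\sim(T-T_K)^{-1}$ and an independent one outside. Equilibrate a shell of thickness $w$ between them. The shell has enough entropy to match the two glasses if it is warmer by $\delta T\sim1/w$, which costs a free energy $wR^{d-1}\delta T^2\sim R^{d-1}/w$. To displace the shell it suffices to rearrange its own spins, across a front of area $wR^{d-2}$. For $w=\sqrt R$ both costs equal $R^{d-3/2}$. A sufficiently large system already contains such shells in equilibrium, so they need not be nucleated.

The idea of bringing a rare mobile object from far away along a percolating path comes from kinetically constrained models [11]. We also use quiet planting [12], interpolation bounds for planted models [13], and canonical paths [14]. The new ingredients are the estimate of the cost of a shell and a version of quiet planting that is uniform in the volume.

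Section 2 recalls the mean-field potential, and section 3 defines the model and states the theorem. Section 4 introduces the planted free-energy functional. Section 5 studies its inhomogeneous solutions, and section 6 proves the theorem. We conclude in section 7. Three technical proofs are in the appendix.

## 2 The effective potential

Fix an even $p\ge4$ and $a\ge0$, and set
$$f(q)=\tfrac12(aq^2+q^p),\qquad I(q)=-\tfrac12\,[\,q+\log(1-q)\,].$$
The function $f$ is even, convex and nonnegative. The replica symmetric quenched potential [15], in units of $T$, is $I-\beta^2f/2$. Define
$$\beta_K^2=\inf_{0<q<1}\frac{2I(q)}{f(q)},\qquad W=I-\tfrac12\beta_K^2f\ge0,\qquad \lambda=\tfrac12(\beta_K^2-\beta^2).$$
Then $T_K=1/\beta_K$ is the static transition temperature. For small $a$ the infimum is attained at some $q_*>0$, and the transition is of random first order type. Near $T_K$ the configurational entropy is $\Sigma\simeq\lambda f(q_*)$. Balancing $\Sigma R^d$ against a surface term of order $R^{d-1}$ gives (1).

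We take $T_K<T\le2T_K$ throughout, so that $\lambda$ is comparable to $T-T_K$.

## 3 The model and the result

We measure lengths in units of $\gamma^{-1}$ and work on the torus of integer side $L$. There are $N=\gamma^{-d}$ spins per unit volume. As in [3], they are grouped in cubic blocks of $n=l^d$ spins, each with a spherical constraint. After division by $\sqrt n$, block $i$ carries a unit vector $s_i\in\mathbb R^n$. The Kac limit is taken along any sequence with $l\to\infty$, $\gamma l\to0$ and $1/(\gamma l)$ an integer. A block belongs to a set if its centre does.

The overlap profile is $q_{ss'}(x)=s_i\cdot s_i'$ for $x$ in block $i$. Let $\psi$ be continuous, radial and nonincreasing, with integral one and support in the ball $B_{1/2}$. For regions $V$, let $H_V$ be centred Gaussian fields with
$$E\,H_V(s)H_{V'}(s')=N\,\Gamma_{V\cap V'}(s,s'),\qquad \Gamma_V(s,s')=\int_Vf(\psi*q_{ss'})\,dx .$$
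The Hamiltonian $H$ is the field of the whole torus. This is the model of [3], with $\psi$ averaged over blocks and the sum over interaction centres written as an integral. The couplings in disjoint regions are independent, and those in $V$ involve only blocks within distance 1 of $V$.

Let $\mu\propto e^{-\beta H}ds$ be the Gibbs measure, with $ds$ the uniform probability. Write $\mu_U(\cdot|\sigma)$ for the cavity measure, in which the spins outside $U$ are fixed to $\sigma$.

The dynamics may be Langevin dynamics or heat-bath dynamics on blocks. Up to constant factors their Dirichlet forms are $\mathcal E(g)=\sum_i\mu(|\nabla_ig|^2)$ and $\mathcal E(g)=\sum_i\mu(\mathrm{Var}_i\,g)$. With $P_t$ the semigroup, the equilibrium autocorrelation is
$$\mathcal C(t)=E\,\mu(s_i\cdot P_ts_i).$$
It does not depend on $i$.

**Theorem.** *Let $d\ge2$ and $\delta>0$. There is a constant $C=C(\delta,d,f,\psi)$ with the following property. For every $T\in(T_K,2T_K]$ and all $\gamma<\gamma_0(T,\delta)$, put*
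$$t_*=\exp\big[C\gamma^{-d}(T-T_K)^{-(d-3/2)}\big].$$
*Then $\mathcal C(t)\le\delta$ whenever $t\ge t_*$ and $L\ge t_*$.*

In particular, let $\tau$ be the first time at which $\limsup_{L\to\infty}\mathcal C(t)\le\delta$. Then
$$\limsup_{\gamma\to0}\gamma^d\log\tau\le C(T-T_K)^{-(d-3/2)} .$$
This is smaller than (1) by a factor of order $(T-T_K)^{1/2}$.

Below, $o(1)$ refers to $\gamma\to0$. "Exponentially small" means at most $e^{-cN}$, where $c>0$ may depend on $T$ and on the fixed regions involved, but not on $\gamma$ or $L$. Constants called $C$ do not depend on $T$, $\gamma$ or $L$ unless we say so.

## 4 Planted analysis

Set $X_V=-\beta H_V-\frac12N\beta^2f(1)|V|$, so that $Ee^{X_V(s)}=1$. Tilting the couplings by $e^{X_V(\sigma)}$ gives the *planted law* $P^\sigma$. Under it,
$$X_V(s)=X_V^0(s)+N\beta^2\Gamma_V(s,\sigma),$$
where $X_V^0$ has the untilted law. The law $P^{\sigma,\eta}$ is the tilt by $e^{X_V(\sigma)+X_V(\eta)}$, whose normalization is $e^{N\beta^2\Gamma_V(\sigma,\eta)}$. It adds the two corresponding terms to $X_V^0$.

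We use three standard facts.

- *Gauge invariance.* Blocks can be rotated independently. Hence the laws of overlaps and free energies under $P^\sigma$ do not depend on $\sigma$.
- *The Nishimori identity.* We may therefore take $\sigma$ uniform in a cavity. Given the couplings, it is then itself a sample from the cavity measure.
- *Concentration.* For a fixed measure $\nu$, $\log\nu(e^{X_V})$ is a Lipschitz function of the underlying Gaussian variables, with constant $\sqrt{v_V}$, where $v_V=N\beta^2f(1)|V|$. For fixed $V$, deviations of order $N$ from its mean thus have exponentially small probability.

### 4.1 The free-energy functional

Let $U$ and $V$ be fixed balls or annuli. We allow $\beta$ to be replaced on $V$ by a positive, piecewise constant function $b(x)$. Define
$$Z_U(\sigma)=\int e^{X_V(s)}ds_U,\qquad s=\sigma\text{ outside }U .$$
For profiles $0\le Q\le1$ with $Q=1$ outside $U$, define
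$$\Phi[Q]=\frac12\int_Vb^2f(\psi*Q)-\int_UI(Q),\qquad \mathcal F(U)=\max\Phi .$$
The maximum exists because the first term is weakly continuous and $I$ is convex and lower semicontinuous.

**Lemma 1.** *(i) $N^{-1}E^\sigma\log Z_U(\sigma)\to\mathcal F(U)$.*

*(ii) Let $V'\subset V$, and suppose every maximizer satisfies $\int_{V'}f(\psi*Q)\le y_0$. Let $s$ be a sample from the planted cavity measure. For each $\varepsilon>0$, the event $\Gamma_{V'}(s,\sigma)>y_0+\varepsilon$ has exponentially small probability. The same holds for the overlap of two independent samples.*

The proof is in Appendix A.

We shall often cut a profile along a sphere. Let $Y_r=\{r-1<|x|<r+1\}$, $Q'=Q1_{B_r}$ and $Q''=Q-Q'$. Then
$$f(\psi*Q)\le f(\psi*Q')+f(\psi*Q'')+1_{Y_r}f(\psi*Q). \tag{2}$$

**Lemma 2.** *Let $b=\beta$, $B(x,\rho)\subset U$ and $B(x,\rho+1)\subset V$. For $r\le\rho$, every maximizer satisfies*
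$$\int_{B(x,r)}f(\psi*Q)\le(\beta/\beta_K)^{\rho-r-1}f(1)\,|B_{\rho+1}| .$$

*Proof.* Call the left side $v(r)$, and cut $Q$ at radius $r\ge1$ around $x$. Since $W\ge0$, Jensen's inequality gives
$$\frac{\beta^2}2\int f(\psi*Q')-\int I(Q')\le-\lambda\int f(\psi*Q')\le-\lambda v(r-1).$$
Combining this with (2) and $\Phi[Q'']\le\Phi[Q]$, we get $\lambda v(r-1)\le\frac{\beta^2}2[v(r+1)-v(r-1)]$. Thus $v(r-1)\le(\beta/\beta_K)^2v(r+1)$, and we iterate. ∎

### 4.2 Return to the quenched measure

At fixed $\gamma$, the planted and quenched models have different free energies per unit volume. Planting the whole torus is therefore useless when $L$ is exponentially large. The next lemma allows us to plant locally.

**Lemma 3.** *Fix $T>T_K$ and $\varepsilon>0$. For every sufficiently large $M$ there is $c>0$ such that the following holds for small $\gamma$, uniformly in $L\ge10M$. Let $x_1,\dots,x_k\in\mathbb Z^d$ have mutual distances greater than $5M$, and let $V\subset\bigcup_jB(x_j,M)$. Let $\sigma,\eta$ be independent samples from $\mu$. If $F\in[0,1]$ depends on the disorder only through the couplings in $V$, then*
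$$E\,F(\sigma)\le e^{-cNk}+e^{\varepsilon M^{d-1}Nk}\sup_\sigma E^\sigma F, \tag{3}$$
$$E\,F(\sigma,\eta)\le e^{-cNk}+e^{2\varepsilon M^{d-1}Nk}\sup_{\sigma,\eta}e^{N\beta^2\Gamma_V(\sigma,\eta)}E^{\sigma,\eta}F. \tag{4}$$

The proof is in Appendix B. The point is that the error is an arbitrarily small multiple of the surface area.

## 5 Inhomogeneous solutions

Let $K$ be a large constant, and set
$$R=K/\lambda,\qquad w=\sqrt R,\qquad R'=R+3w,\qquad \Theta=R^{d-3/2}=R^{d-1}/w=wR^{d-2}.$$
The shell is $A=B_{R'}\setminus B_R$. We take $V=B_{\rho_0+1}$, where $\rho_0\gg R$ will be fixed below. From now on $C$ may depend on $K$, but not on $\rho_0$.

### 5.1 A single wall

The outer wall of the shell is described by $\mathcal F(B_{R'})$. The inner wall is described by
$$\mathcal F_{\rm in}=\sup\Big\{\frac{\beta^2}2\int_{\mathbb R^d}f(\psi*Q)-\int_{B_R^c}I(Q)\Big\},$$
where the supremum is over compactly supported profiles with $Q=1$ on $B_R$. In each problem we call the region where $Q$ is unconstrained the free region.

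We need the influence of each wall to be confined, at small cost, to a depth $w$. This depth is much less than the mosaic length $1/\lambda$.

**Lemma 4.** *For $K$ large enough, each of the two problems has a profile that vanishes at distance greater than $w-2$ from the constrained region and is within $C\Theta$ of the optimum.*

*Proof. Reduction to one dimension.* Replace $Q$ in the inner problem, or $1-Q$ in the outer problem, by its symmetric decreasing rearrangement. This preserves the constraint and the $I$ term.

It also does not decrease the $f$ term. Indeed, the Riesz rearrangement inequality implies $\int F(\psi*u)\le\int F(\psi*u^*)$ for convex nondecreasing $F$ with $F(0)=0$. We apply this with $F=f$ and with $F(u)=f(1-u)-f(1)+f'(1)u$. We may therefore assume that $Q$ is radial and monotone.

Up to an additive constant, maximizing $\Phi$ means minimizing
$$\mathcal A[Q]=\int_{\rm free}W(Q)+\frac{\beta_K^2}2\int\Delta+\lambda\int_\Omega f(\psi*Q),\qquad \Delta=\psi*f(Q)-f(\psi*Q)\ge0 .$$
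Here $\Omega$ is the set of points within distance 1 of the free region.

Let $\Delta_1$ be the corresponding expression for the one-dimensional marginal of $\psi$. For $|x|=\rho\ge2$ and $|y|\le1/2$, the radius $|x+y|$ differs from $\rho+y\cdot x/\rho$ by at most $1/\rho$. Monotonicity then gives
$$|\Delta(\rho)-\Delta_1(\rho)|\le C\rho^{-1}\,|Q(\rho+2)-Q(\rho-2)| . \tag{5}$$

Put $e(\rho)=1_{\rm free}W(Q(\rho))+\frac12\beta_K^2\Delta_1(\rho)\ge0$. Let $e_*$ be the infimum of $\int e$ over monotone one-dimensional profiles that are constrained to equal 1 on a half-line and vanish far from it. A step profile shows that $e_*<\infty$. Let $\omega$ be the area of the unit sphere.

*Lower bounds.* For the inner wall the integrand vanishes for $\rho<R-1$. Hence (5) gives
$$\mathcal A\ge\omega(R-1)^{d-1}(e_*-C/R).$$

For the outer wall, let $\mathcal T(\rho)=\int_\rho^\infty e$. Setting $Q$ to zero below radius $\rho+1$ produces a competitor for $e_*$. Therefore
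$$\mathcal T(\rho)\ge e_*-\beta_K^2f(Q(\rho+2))\qquad(0\le\rho\le R'-2).$$
It follows that
$$\int_0^\infty\rho^{d-1}e=(d-1)\int_0^\infty\rho^{d-2}\mathcal T\ \ge\ e_*(R'-2)^{d-1}-(d-1)\beta_K^2\int_0^{R'}\rho^{d-2}f(Q).$$
Since $f(Q)$ is nondecreasing, the last integral is at most $(2/R')\int_0^{R'}\rho^{d-1}f(Q)$.

On the other hand $\psi*Q(\rho+1)\ge Q(\rho)$. So the last term of $\mathcal A$ is at least $\lambda\omega\int_0^{R'}\rho^{d-1}f(Q)$. It compensates the negative term when $K\ge2(d-1)\beta_K^2$. The error from (5) is $O(R^{d-2})$. In both problems we obtain
$$\mathcal A\ge\omega e_*R^{d-1}-C\Theta .$$

*A thin profile.* Take a one-dimensional profile with energy at most $e_*+1/w$, and let $m=\lfloor w/5\rfloor$. Consider the intervals on which it takes values in $[j/m,(j+1)/m)$. If such an interval has $j\ge1$ and length greater than 4, delete its middle part, keeping length 2 on each side. For $j=0$, keep the first length 2 and set the profile to zero beyond.

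The deleted parts had nonnegative energy. Near each junction the profile oscillates by at most $1/m$, so the junction costs at most $C/m^2$. The new profile has width at most $4m\le w-2$ and energy at most $e_*+C/w$.

Placed radially against either wall, it gives
$$\mathcal A\le\omega(R'+1)^{d-1}(e_*+C/w)+CR^{d-2}+C\lambda wR^{d-1}\le\omega e_*R^{d-1}+C\Theta .\qquad∎$$

### 5.2 The shell

The next lemma shows that joining two unrelated configurations costs only $O(\Theta)$ beyond the two separate walls.

**Lemma 5.** *(i) For $\rho_0$ large enough,*
$$\mathcal F(B_{\rho_0}\setminus B_R)\le\mathcal F(B_{\rho_0})+\mathcal F_{\rm in}+1 .$$

*(ii) Let $\chi$ equal $\eta$ in $B_R$ and $\sigma$ outside $B_{R'}$. For small $\gamma$, uniformly in $\sigma$ and $\eta$,*
$$E^{\sigma,\eta}\log Z_A(\chi)\ge N\big[\mathcal F_{\rm in}+\mathcal F(B_{R'})-C\Theta\big].$$

*Proof.* (i) Cut a maximizer at radius $\rho_0/2$ and apply (2). By Lemma 2, the integral over $Y_{\rho_0/2}$ tends to zero as $\rho_0\to\infty$.

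(ii) Write $\mathcal F_0=\mathcal F_{\rm in}+\mathcal F(B_{R'})$. We compare with a planted model that is warmer in the band $G=B_{R+2w}\setminus B_{R+w}$. It has $b^2=\beta^2(1-4/w)$ on $G$ and $b=\beta$ elsewhere. Denote its functional on $A$ by $\Phi_b$ and its cavity average by $\langle\cdot\rangle$.

The two profiles of Lemma 4 do not reach $G$. Their sum shows that
$$\max\Phi_b\ge\mathcal F_0-C\Theta . \tag{6}$$
The band contains at least $w/3$ disjoint layers $Y_r$. Cut any profile along each of them and average (2). This gives
$$\Phi_b[Q]\le\mathcal F_0+\Big(\frac{3\beta^2}{2w}-\frac{2\beta^2}{w}\Big)\int_Gf(\psi*Q).$$
By (6), maximizers satisfy $\int_Gf(\psi*Q)\le Cw\Theta$. Lemma 1(ii) then provides a layer $Y_r\subset G$ with
$$E\langle\Gamma_{Y_r}(s,\chi)\rangle\le C\Theta , \tag{7}$$
where $\chi$ is the planted configuration of the warm model.

By gauge invariance $r$ does not depend on $\chi$. The partition function $Z_A(\chi)$ does not depend on the values of $\chi$ in $A$. We may therefore choose $\chi=\eta$ in $B_r$ and $\chi=\sigma$ outside. Since $f\ge0$,
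$$\Gamma_V(s,\sigma)+\Gamma_V(s,\eta)\ge\Gamma_{V\setminus Y_r}(s,\chi).$$

Realize the doubly planted model and the warm model with the same noise $H^0$, and call their log-weights $X$ and $X^b$. Let $b$ now denote the value on $G$. The energy of the band in the warm model is $H_G=H^0_G-bN\Gamma_G(\cdot,\chi)$. Using $\beta^2-b^2\ge(\beta-b)b$, we find
$$X(s)-X^b(s)\ge-(\beta-b)H_G(s)-\tfrac12N(\beta^2-b^2)f(1)|G|-N\beta^2\Gamma_{Y_r}(s,\chi).$$
The Nishimori identity gives $E\langle H_G\rangle=-bNf(1)|G|$. Jensen's inequality, Lemma 1(i), (6) and (7) now yield
$$N^{-1}E^{\sigma,\eta}\log Z_A(\chi)\ge\mathcal F_0-C\Theta-\tfrac12(\beta-b)^2f(1)|G| .$$
The last term is at most $Cw^{-2}\cdot wR^{d-1}=C\Theta$. ∎

The warm band is only a trial measure in this proof. The system itself remains at temperature $T$.

## 6 Relaxation in the infinite system

Let $\sigma,\eta$ be independent samples from $\mu$. For each site $z\in\mathbb Z^d$ define a configuration $\zeta_z$ as follows. It equals $\eta$ in $B(z,R)$ and $\sigma$ outside $B(z,R')$. In the shell between them it is drawn from the cavity measure.

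Condition on $\eta$ outside $B(z,\rho_0)$. The restriction of $\eta$ to $B(z,R)$ then has density
$$D_z=\frac{Z_{B_{\rho_0}\setminus B_R}(\eta)\;Z_{B_{R'}}(\sigma)}{Z_{B_{\rho_0}}(\eta)\;Z_A(\chi)} \tag{8}$$
with respect to the corresponding marginal of $\mu_{B_{R'}}(\cdot|\sigma)$. All regions in (8) are centred at $z$.

Let $\mathcal D_z$ be the event $D_z\le e^{C_1N\Theta}$, with $C_1$ to be chosen below. For fixed disorder and every function $F$,
$$E\big[1_{\mathcal D_z}F(\zeta_z)\big]=\mu(\bar D_zF),\qquad0\le\bar D_z\le e^{C_1N\Theta}. \tag{9}$$
Here $\bar D_z$ is $D_z1_{\mathcal D_z}$ averaged over the values of $\eta$ outside $B(z,\rho_0)$. It is a function of the spins in $B(z,R'+2)$ only.

### 6.1 Good sites

Put $\delta'=\delta/6$, assuming without loss of generality that $\delta<1$. Let $\bar s_i$ be the mean of $s_i$ under $\mu_{B(z,R')}(\cdot|\sigma)$. Call $z$ *good* if the following three conditions hold.

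- (a) $\sup_s|H_\square(s)|\le C_0N$ for each unit lattice cube $\square$ meeting $B(z,R'+3)$.
- (b) The average of $|\bar s_i|$ over the blocks in $B(z,R/2-1)$ is at most $\delta'$.
- (c) $\mathcal D_z$ occurs.

**Lemma 6.** *The constants $K,C_0,C_1$ can be chosen independently of $T$ so that the following holds. There is an integer $m=m(T,\delta)$ such that, for small $\gamma$, and for every lattice cube $\mathcal Q$ whose side is a multiple of $m$ and at most $L/4$, two independent uniform sites of $\mathcal Q$ are joined by a nearest-neighbour path of good sites in $3\mathcal Q$ with probability at least $1-\delta'$.*

*Proof.* We first cover the event that $z$ is bad by seven local events, which we call types. Write $V_z=B(z,\rho_0+1)$.

*Failure of (a).* The squared canonical distance of $H_\square$ is at most $Cn\sum_i|s_i-s_i'|^2$, where the sum is over $O(N/n)$ blocks. The Sudakov–Fernique inequality gives $E\sup|H_\square|\le CN$. Planting adds at most $CN$. For $C_0$ large, failure of (a) is therefore exponentially unlikely under $P^\sigma$.

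*Failure of (b).* By Lemma 2, maximizers in $B_{R'}$ satisfy
$$\int_{B_{R/2}}f(\psi*Q)\le C'e^{-K/(2\beta_K^2)}|B_{R/2}| ,$$
with $C'$ independent of $K$. The overlap of two cavity samples has mean $|\bar s_i|^2$ on block $i$, and $f(q)\ge|q|^p/2$. Fix $K$ large in terms of $\delta$. Lemma 1(ii), with the inequalities of Jensen and Markov, makes failure of (b) exponentially unlikely under $P^\sigma$.

*Failure of (c).* By Lemma 5 we can choose $C_1$ so that (c) holds unless one of the following occurs.

- One of the three single-replica logarithms in (8) differs from $N\mathcal F$ by more than $N$. These three types are exponentially unlikely under the corresponding planted laws.
- $\log Z_A(\chi)$ is more than $N$ below the bound of Lemma 5(ii), while $\Gamma_{V_z}(\sigma,\eta)\le\theta$. Under $P^{\sigma,\eta}$ this has probability at most $e^{-c_0N}$, with $c_0$ independent of $\theta$. We set $\theta=c_0/(2\beta^2)$, so the bound remains exponentially small after multiplication by the overlap factor in (4).
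- $\Gamma_{V_z}(\sigma,\eta)>\theta$.

For the last type take $\rho_1\gg\rho_0$ and define
$$\pi_z=\sup_\eta\ \mu_{B(z,\rho_1)}\big(\Gamma_{V_z}(s,\eta)>\theta\,\big|\,\sigma\big).$$
The kernel $\Gamma_{V_z}$ is positive semidefinite, with constant diagonal $\Gamma_0=f(1)|V_z|$. Suppose $j\ge2\Gamma_0^2/\theta^2$ configurations all have $\Gamma_{V_z}(s,\eta)>\theta$. By Cauchy–Schwarz, two of them have mutual overlap at least $\theta'=\theta^2/(2\Gamma_0)$. Hence
$$\pi_z^{\,j}\le j^2\,\mu_{B(z,\rho_1)}^{\otimes2}(\Gamma_{V_z}\ge\theta').$$
For $\rho_1$ large, Lemmas 1 and 2 show that $E^\sigma\pi_z$ is exponentially small, with planting in $B(z,\rho_1+1)$.

For sites more than $2\rho_1+4$ apart, the Markov property bounds the probability that all are of this last type by $E\prod_z\pi_z$. Thus every type has a planted bound $e^{-c_1N}$ per site. These bounds multiply over sites with this separation, since the couplings involved are independent.

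*Coarse graining.* Consider cubes of even side $m$ on the grid $(m/2)\mathbb Z^d$, and let $M=dm$. Call a cube *spoiled* if it contains more than $\delta''m^{d-1}$ bad sites, where $\delta''=\delta'/(4d)$.

Suppose $k$ cubes with centres more than $5M$ apart are all spoiled. Then for one of the seven types, at least $k/7$ of these cubes each contain $c_2M^{d-1}$ separated sites of that type. Here $c_2>0$ does not depend on $M$.

Apply Lemma 3 with $\varepsilon=c_1c_2/4$, taking $V$ to be the union of the planting balls around the selected sites. This fixes $m$. The number of selections is at most $C(m)^k$, which is negligible as $N\to\infty$. Any set of cubes contains a fixed fraction with the required separation. Consequently, any $k$ cubes are all spoiled with probability at most $e^{-cNk}$.

The Peierls argument, applied in $d$ successive coordinate planes, now joins two given cubes of $\mathcal Q$ by a chain of adjacent unspoiled cubes in $3\mathcal Q$. It does so with probability $1-o(1)$, uniformly in the size of $\mathcal Q$.

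In an unspoiled cube, at most a fraction $\delta''$ of the lines parallel to each axis contains a bad site. Two uniform sites are therefore joined by their coordinate path with probability at least $1-d\delta''$. So one good component contains at least this fraction of the cube. Adjacent cubes share half their volume, so their large components meet. The total failure probability is at most $2d\delta''+o(1)\le\delta'$. ∎

### 6.2 Moving a shell

Fix a block $i$ and let $g=P_ts_i$. This vector-valued function satisfies $|g|\le1$ and, by the spectral theorem, $\mathcal E(g)\le C/t$. Let $g_z$ be the average of $g(\zeta_z)$ over the spins in the shell, with $\sigma$ and $\eta$ fixed.

For neighbouring sites $z,z'$, the configurations $\zeta_z$ and $\zeta_{z'}$ agree outside
$$\hat A=B(z,R'+1)\setminus B(z,R-1).$$
Appendix C shows that under condition (a),
$$\mu(\mathrm{Var}_{\hat A}\,g)\le e^{CN\Theta}\,\mathcal E(g). \tag{10}$$

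The conditional mean $\hat g=\mu_{\hat A}g$ takes the same value at $\zeta_z$ and at $\zeta_{z'}$. Apply (9) at both sites with $F=|g-\hat g|^2$, and use (10). This gives
$$E\big[1_{z,z'\text{ good}}\,|g_z-g_{z'}|^2\big]\le e^{CN\Theta}/t .$$

Write $z\leftrightarrow y$ when the two sites are joined as in Lemma 6, and let $L_0$ be the side of $\mathcal Q$. We apply Cauchy–Schwarz along the path, then sum over all edges of $3\mathcal Q$ with good endpoints. The result is
$$E\big[1_{z\leftrightarrow y}\,|g_z-g_y|^2\big]\le CL_0^{2d}e^{CN\Theta}/t . \tag{11}$$

### 6.3 Proof of the theorem

We first show that a shell can be found in equilibrium. Let $\mathcal Y$ be a set of sites more than $2R'+4$ apart, none within distance $R'$ of block $i$. For fixed disorder put
$$p_y=\mu_{B(y,R')}\bar D_y=P(\mathcal D_y\,|\,\sigma)\in[0,1].$$

The function $\bar D_y-p_y$ has conditional mean zero given the spins outside $B(y,R')$. It depends only on the spins in $B(y,R'+2)$. These functions are therefore orthogonal in $L^2(\mu)$ for different $y$. Each has squared norm at most $e^{C_1N\Theta}$.

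We use (9) with $F=s_i\cdot g$, noting that $\zeta_y$ equals $\sigma$ on block $i$. After averaging over the disorder we obtain
$$\mathcal C(t)\le\frac1{|\mathcal Y|}\sum_{y\in\mathcal Y}\Big(E\big[1_{\mathcal D_y}\,\sigma_i\cdot g_y\big]+P(\mathcal D_y^c)\Big)+\Big(\frac{e^{C_1N\Theta}}{|\mathcal Y|}\Big)^{1/2}. \tag{12}$$

Choose $z$ uniformly in $\mathcal Q$, and choose $i$ uniformly among the blocks in $B(z,R/2-1)$. Let $\mathcal Y$ be a uniformly shifted sublattice of $\mathcal Q$ with a fixed spacing greater than $2R'+4$. Omit from it the boundedly many sites within $2R'$ of $z$.

Take $L_0$ of order $e^{C_1N\Theta}$, divisible by $m$ and by the spacing. Since $d\ge2$, the last term in (12) is $o(1)$. The pair $(z,y)$ is uniform in $\mathcal Q^2$ up to an error $o(1)$ in total variation.

For $t\ge e^{CN\Theta}$ with $C$ large, the right side of (11) is $o(1)$. We may then replace $g_y$ by $g_z$ on the event $z\leftrightarrow y$. That event implies $\mathcal D_y$ and has probability at least $1-\delta'-o(1)$. Hence
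$$\mathcal C(t)\le E[\sigma_i\cdot g_z]+3\delta'+o(1).$$

By construction, $g_z$ does not depend on $\sigma$ inside $B(z,R')$. Therefore
$$E[\sigma_i\cdot g_z]=E[\bar s_i\cdot g_z]\le E|\bar s_i|\le2\delta',$$
by condition (b) and $P(z\text{ bad})\le\delta'$.

Thus $\mathcal C(t)\le5\delta'+o(1)\le\delta$ for small $\gamma$. Finally $\Theta\le C(T-T_K)^{-(d-3/2)}$, so the requirements on $t$ and $L$ hold when both are at least $t_*$. ∎

## 7 Summary and conclusions

We have shown that the quenched instanton of [3] does not give the relaxation barrier of the infinite Kac $p$-spin model near $T_K$. The barrier exponent is at most $d-3/2$. The proof assumes no replica ansatz and applies to the quenched Gibbs measure.

The order of limits matters in the argument. The shell is brought from a distance exponential in $\gamma^{-d}$. The theorem therefore does not contradict nucleation estimates in smaller systems, such as the regime $\log L\ll\gamma^{-1}$ of [5]. It does apply when $L\to\infty$ precedes $\gamma\to0$, as in the definition of the Kac limit in [6].

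We have proved an upper bound only, and we do not claim that $d-3/2$ is optimal. It leaves room for the exponent $d-2$ of the annealed construction, which would be the Vogel–Fulcher law in three dimensions. A lower bound in infinite volume would have to control all mobile structures and remains open. Odd $p$ is also not covered, since we used the positivity and convexity of $f$ on $[-1,1]$.

## Appendix

### A. Proof of Lemma 1

We adapt the interpolation arguments of [13], in particular the bound of El Alaoui and Krzakala on the Franz–Parisi potential.

For continuous $y:V\to[0,1]$, set $h=\psi*(1_Vb^2f'(y))$ and
$$\mathcal G(y)=\frac12\int_Vb^2[f(y)-yf'(y)]+\int_U\varphi(h)+\frac12\int_{U^c}h ,$$
where
$$\varphi(h)=\max_q\big[hq/2-I(q)\big]=\tfrac12[h-\log(1+h)].$$
The variational formula for $\varphi$ gives
$$\mathcal G(y)=\max_Q\Big\{\Phi[Q]-\frac12\int_Vb^2\big[f(\psi*Q)-f(y)-f'(y)(\psi*Q-y)\big]\Big\}. \tag{13}$$
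The square bracket is nonnegative, so $\sup_y\mathcal G=\mathcal F(U)$.

We need one single-block integral. Let $\mathbf z$ be a standard Gaussian vector in $\mathbb R^n$. By Laplace's method,
$$\frac1nE\log\int e^{\sqrt{nh}\,\mathbf z\cdot s+n\tilde h\,\sigma\cdot s-nh/2}ds\ \to\ \max_{0\le u<1}\Big[u\sqrt{h+\tilde h^2}+\tfrac12\log(1-u^2)\Big]-\frac h2 , \tag{14}$$
uniformly on compact sets of $(h,\tilde h)$. The limit equals $\varphi(h)$ for $\tilde h=h$ and is at most $\varphi(h)$ for $|\tilde h|\le h$.

*Lower bound.* Interpolate the covariance linearly from $N\int hq_{ss'}$ to that of our model, planting $\sigma$ along the whole path. Gaussian integration by parts and the Nishimori identity give, for the derivative of $N^{-1}E\log Z$,
$$\frac12E\Big\langle\int_Vb^2f(\psi*q_{s\sigma})-\int hq_{s\sigma}\Big\rangle\ge\frac12\int_Vb^2[f(y)-yf'(y)].$$
The inequality is convexity of $f$. With (14), this gives $N^{-1}E^\sigma\log Z_U\ge\mathcal G(y)-o(1)$.

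*Upper bound.* The functions $\psi*q_{s\sigma}$ are equicontinuous on $V$. Cover them by finitely many uniform balls of radius $\varepsilon$, with centres $u:V\to[-1,1]$. Restrict $Z_U$ to one such ball and put $y=|u|$. The planted term is then $N\int b^2f(y)+O(\varepsilon N)$.

Now interpolate only the noise to the one-body field of covariance $N\int hq_{ss'}$. The derivative of the free energy is $-\frac12$ times the two-replica average of the covariance difference. By convexity, the replacement therefore costs at most $\frac N2\int b^2[yf'(y)-f(y)]$.

Let $\tilde h=\psi*(1_Vb^2f'(u))$, so that $|\tilde h|\le h$. On the restricted set,
$$\int\tilde hq_{s\sigma}=\int_Vb^2yf'(y)+O(\varepsilon).$$
Add and subtract $N$ times this quantity in the exponent, then drop the restriction. By (14), the restricted free energy is at most $N[\mathcal G(y)+O(\varepsilon)+o(1)]$. Concentration and a union bound over the finite cover prove (i).

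For (ii), take any sequence with $\mathcal G(y_k)\to\mathcal F(U)$, and let $Q_k$ attain the maximum in (13). Along a subsequence, $Q_k$ converges weakly to a maximizer $Q$. Then $\psi*Q_k\to\psi*Q$ uniformly, and strict convexity of $f$ gives $y_k\to\psi*Q$ in measure.

Consequently $\mathcal G$ is bounded away from $\mathcal F(U)$ on profiles with $\int_{V'}f(y)\ge y_0+\varepsilon/2$. The restricted bounds and concentration give the claim. The statement for two samples is the Nishimori identity. ∎

### B. Proof of Lemma 3

For a probability measure $\nu$ independent of the couplings in $V$, define the *loss*
$$\mathcal L(V|\nu)=-E\log\nu(e^{X_V}).$$
By Jensen's inequality, $0\le\mathcal L\le v_V/2$, and $\mathcal L$ is convex in $\nu$. Expected losses add when disjoint regions are switched on successively and $\nu$ is reweighted at each step.

We use the entropy inequality [16]. If $\Psi$ is centred and subgaussian under $P$, with variance parameter $v$, then
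$$E_{P'}\Psi\le\sqrt{2v\,\mathrm{KL}(P'|P)} .$$
Let $\Lambda=\nu(e^{X_V})$, and apply this to the centred $\log\Lambda$ with $P'=\Lambda P$. It gives
$$\mathcal L(V|\nu)\le\sqrt{2v_V\,E[\Lambda\log\Lambda]} . \tag{15}$$
The expectation on the right is the planted free energy with prior $\nu$.

*One ball.* Let $\nu$ be any measure under which the blocks in $B_{2M-1}$ are uniform and independent, both of one another and of the remaining blocks. Let $\nu_r$ be $\nu$ reweighted by the couplings in $B_{2M}\setminus B_r$. The function $u(r)=E\,\mathcal L(B_r|\nu_r)$ is nondecreasing. We claim that, uniformly in $\nu$,
$$\limsup_{\gamma\to0}u(M)/N\le\varepsilon_MM^{d-1},\qquad\varepsilon_M\to0\ \text{ as }M\to\infty. \tag{16}$$

The couplings in $B_{2M-2}$ involve only free blocks. Their planted free energy is $o(N)$, by Lemma 1 and $W\ge0$. By (15) their loss is also $o(N)$. The remaining layer has volume $O(M^{d-1})$, so $u(2M)\le CNM^{d-1}$.

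Put $\rho=M^{1/4}$. Among the annuli of width $\rho$ between radii $M$ and $2M$, one annulus $A'=B_{r+\rho}\setminus B_r$ satisfies
$$E\,\mathcal L(A'|\nu_{r+\rho})=u(r+\rho)-u(r)\le CN\rho M^{d-2}. \tag{17}$$

Condition on the couplings outside $B_{r+\rho}$, and let $U=B_{r+\rho-1}$. Define $\Psi$ to be the loss of $B_r$ with respect to the cavity measure on $U$ that has boundary condition $\sigma$ and only the couplings in $A'$. By convexity, $u(r)\le E\Psi$, where $\sigma$ is drawn from $\nu_r$.

The function $\Psi$ is a difference of two averaged log partition functions. It is therefore $2\sqrt{v_{A'}}$-Lipschitz in the couplings in $A'$.

Suppose first that $A'$ is planted at $\sigma$, with $\sigma$ drawn from $\nu_{r+\rho}$. The conditional mean of $\Psi$ then does not depend on $\sigma$. The mean planted free energy gained by adding $B_r$ is the difference between the planted free energies of $B_{r+\rho}$ and of $A'$.

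By Lemma 1 this difference is at most $\frac12N\beta^2\int_{B_r}f(\psi*Q)+o(N)$, where $Q$ is a maximizer for $V=B_{r+\rho}$. Lemma 2 and (15) then bound the planted mean of $\Psi$ by
$$N\big[CM^d(\beta/\beta_K)^{\rho/2-1}+o(1)\big].$$

The true joint law of $\sigma$ and the couplings in $A'$ has density $1/\nu_{r+\rho}(e^{X_{A'}})$ relative to this planted law. Its relative entropy is therefore exactly $\mathcal L(A'|\nu_{r+\rho})$. The entropy inequality, (17) and $v_{A'}\le CN\rho M^{d-1}$ give
$$\frac{u(M)}N\le\frac{u(r)}N\le CM^d(\beta/\beta_K)^{\rho/2-1}+C\rho M^{d-3/2}+o(1).$$
This proves (16).

*Many balls.* Let $\nu^V$ be the Gibbs measure with the couplings in $V$ removed, and put $\Lambda=\nu^V(e^{X_V})$. Condition on the couplings outside $\bigcup_jB(x_j,2M)$, and switch on the pieces $V\cap B(x_j,M)$ one at a time.

By additivity and nonnegativity, each piece has expected loss at most $u(M)$, for a prior of the kind considered above. For $M$ large and $\gamma$ small, the conditional mean of $\log\Lambda$ is thus at least $-\frac12\varepsilon M^{d-1}Nk$.

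As a function of the couplings inside the balls, $\log\Lambda$ has squared Lipschitz constant at most $CM^dNk$. Hence
$$P\big(\log\Lambda\le-\varepsilon M^{d-1}Nk\big)\le e^{-cNk}.$$

Finally, $\mu(d\sigma)=\Lambda^{-1}e^{X_V(\sigma)}\nu^V(d\sigma)$. Outside the exceptional event we bound $\Lambda^{-1}$, or $\Lambda^{-2}$ for two replicas, and integrate over the couplings in $V$. This gives (3) and (4). ∎

### C. Proof of (10)

This is the canonical path argument [14], adapted to a shell. Order the blocks of $\hat A$ by their angle from a fixed axis. Given independent cavity samples $s,s'$, pass from $s$ to $s'$ one block at a time.

Exchanging the first $k$ blocks between $s$ and $s'$ preserves the measure $ds\,ds'$. It changes $H(s)+H(s')$ only through unit cubes that involve both exchanged and unexchanged blocks of $\hat A$. These cubes lie within a bounded distance of the intersection of $\hat A$ with a cone. There are at most $CwR^{d-2}=C\Theta$ of them. By (a), the energy change is at most $CN\Theta$.

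Condition (a) also places every one-block conditional density between $e^{-CN}$ and $e^{CN}$. After the exchange, the mean squared increment of $g$ at step $k+1$ is therefore at most $e^{CN\Theta}\mu(\mathrm{Var}_{k+1}\,g)$. Cauchy–Schwarz along the path costs a factor equal to the number of blocks, which is negligible on this scale. This proves (10) for heat-bath dynamics.

For Langevin dynamics, the same density bounds and the Poincaré inequality on the sphere give $\mathrm{Var}_i\,g\le e^{CN}\mu_i(|\nabla_ig|^2)$, where $\mu_i$ is the conditional measure of block $i$. So (10) holds in that case too. ∎
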